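\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dsk}{d_{\mathrm{sK}}}

\begin{document}

\title{Comparison of Hitchin Distances and Eigenvalues of Higgs Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

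\begin{abstract}
We show that the distance between two Higgs bundles in Hitchin's hyperk\"ahler metric is comparable to the $L^2$ distance between the eigenvalues of their Higgs fields, up to an additive error of order $\sqrt{\log R}$, where $R$ is the size of the eigenvalues. This holds on the entire moduli space, in every rank and coprime degree, with no assumption on the spectral curves. The order of the error is optimal.
\end{abstract}

\tableofcontents

\section{Introduction and Statement of Main Result}

\subsection{Preliminaries}

Let $X$ be a compact Riemann surface of genus $g\ge2$, with its hyperbolic metric and canonical bundle $K$. Fix coprime integers $n\ge2$ and $e$. The moduli space $\M$ of stable Higgs bundles $(E,\Phi)$ of rank $n$ and degree $e$ carries a complete hyperk\"ahler metric, introduced by Hitchin \cite{H1}. We write $d$ for its distance function. The characteristic polynomial $p_a(\lambda)=\lambda^n+a_1\lambda^{n-1}+\dots+a_n$ of $\Phi$ defines the \emph{Hitchin map}
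$$h:\M\to\B=\bigoplus_{k=1}^nH^0(X,K^k),\qquad \dim_\cc\B=N:=n^2(g-1)+1 .$$
The roots $\lambda_1,\dots,\lambda_n$ of $p_a$ form an $n$-valued holomorphic $1$-form on $X$, whose graph is the \emph{spectral curve} $\Sigma_a$. Roots collide at the zeros of the discriminant $\Delta_a=\prod_{i<j}(\lambda_i-\lambda_j)^2$. Let $\B^\circ$ be the dense Zariski open set where $\Delta_a$ has only simple zeros.

For $a\in\B^\circ$ the curve $\Sigma_a$ is smooth and connected, of genus $N$. A tangent vector $\dot a$ moves the roots with velocity $\dot\lambda=-\dot p(\lambda)/p_a'(\lambda)$, which is a holomorphic $1$-form on $\Sigma_a$. Up to a constant factor, the \emph{special K\"ahler metric} on $\B^\circ$ is
\begin{equation}\label{EqSK}
\|\dot a\|_{\mathrm{sK}}^2=\int_{\Sigma_a}|\dot\lambda|^2=\int_X\sum_i|\dot\lambda_i|^2 ;
\end{equation}
see \cite{Freed,BH}. Here $|f\,dz|^2$ means $|f|^2dx\,dy$. We write $\dsk$ for the associated path metric.

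The work of Gaiotto, Moore and Neitzke \cite{GMN} raised the problem of describing $\M$ at large scales in terms of $\B$. Along rays of smooth spectral curves, Hitchin's metric is now known to approach a semiflat metric built from (\ref{EqSK}), by work of Mazzeo--Swoboda--Wei\ss--Witt \cite{MSWW}, Dumas--Neitzke \cite{DN}, Fredrickson \cite{Fr} and Mochizuki \cite{Mo2}. He, Horn and Li \cite{HHL} treat certain strata of singular curves in rank two. These estimates are not uniform as the spectral curve degenerates further, so they do not control distances on all of $\M$.

The base presents the same difficulty. For $SL_2$, Huang, Wang and Xu \cite{HWX} describe (\ref{EqSK}) near nodal spectral curves. Wang and Xu \cite{WX} give a uniform model near a quadratic differential with one quadruple zero in genus two. We determine the large-scale geometry of $\M$, and the geometry of $\B$ at all scales, up to multiplicative constants and across all degenerations.

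\subsection{Eigenvalues and the Main Theorem}

For unordered $n$-tuples of complex numbers put $\G(\lambda,\mu)^2=\min_{\sigma\in S_n}\sum_i|\lambda_i-\mu_{\sigma(i)}|^2$. This is Almgren's metric; see \cite{DS}.

\begin{definition}
For $a,b\in\B$ with roots $\lambda,\mu$, the \emph{eigenvalue distance} is
$$\delta(a,b)=\Big(\int_X\G(\lambda,\mu)^2\Big)^{1/2}.$$
We write $\|a\|=\delta(a,0)$.
\end{definition}

The matching of roots is chosen separately at each point of $X$. For example, if $n=2$ and the roots are $\pm\sqrt q$ and $\pm\sqrt{q'}$, then $\delta^2$ is within a factor of $2$ of $\int_X|q-q'|^2/(|q|+|q'|)$.

Our main result is the following.

\begin{theorem}\label{TheoremMain}
There is a constant $C$, depending only on $X$, $n$ and $e$, such that for all $x,y\in\M$, with $a=h(x)$ and $b=h(y)$,
$$C^{-1}\delta(a,b)-C\ \le\ d(x,y)\ \le\ C\,\delta(a,b)+C\sqrt{\log(2+\|a\|)} .$$
\end{theorem}

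The spectral curves may be singular, reducible or non-reduced. Taking $a=b$ bounds the diameter of every Hitchin fiber, where diameters are measured with $d$. This bound is attained, so the last term cannot be improved.

\begin{theorem}\label{TheoremSharp}
For all large $R$,
$$C^{-1}\sqrt{\log R}\ \le\ \sup_{\|a\|\le R}\diam h^{-1}(a)\ \le\ C\sqrt{\log R}.$$
In particular, $h:(\M,d)\to(\B,\delta)$ is not a quasi-isometry.
\end{theorem}

On the base no additive error is needed, and the constants do not depend on $X$.

\begin{theorem}\label{TheoremBase}
There is an absolute constant $C$ such that for all $a,b\in\B^\circ$,
$$\delta(a,b)\le\dsk(a,b)\le Cn^{5/2}\,\delta(a,b).$$
\end{theorem}

\noindent REMARK: By Theorem \ref{TheoremBase}, the completion of $(\B^\circ,\dsk)$ is bi-Lipschitz to $(\B,\delta)$, and Theorem \ref{TheoremMain} also holds with this completed metric in place of $\delta$. Our results concern distances. They do not give expansions of the metric tensor, and we do not find the best multiplicative constants.

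\medskip
\noindent REMARK: The order $\sqrt{\log R}$ is the one predicted by the Ooguri--Vafa metric, which models a collapsing K3 surface near a nodal fiber \cite{GW}. Our proofs do not use that model. The analogue of (\ref{EqSK}) for projective hypersurfaces is studied in \cite{ACL}.

\section{Sketch of Proof}

For the lower bound we need Lipschitz functions on $\M$. The eigenvalues of $\Phi$ are not Lipschitz functions of $\Phi$ where they collide, but the eigenvalues of its Hermitian part are. The two sets of data differ by the failure of $\Phi$ to be normal. In section 5 we bound this failure in $L^2$ by a topological constant.

For the upper bound we build a path out of three kinds of pieces. To move between fibers, we find a short path in $\B^\circ$ and lift it horizontally. The path lies in the complex line through $a$ and $b$. In section 4 we estimate the area of a disk in this line by the area that the roots sweep out, and this estimate is unaffected by clusters of roots. A cohomological identity then shows that the lifts are short on average.

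To move within a fiber, we use copies of the spectral curve inside its Jacobian. These have bounded area, so the distance function has bounded Dirichlet energy on them. In two dimensions, bounded energy and a polynomial gradient bound give oscillation $O(\sqrt{\log R})$. The gradient bound holds only on fibers that are not extremely close to degenerating. The third kind of piece takes us to such a fiber: by volume comparison, every unit ball meets one. These three steps occupy section 6.

In section 7 we prove sharpness. The holonomy around a long annulus in $X$ takes different values on a single fiber, and changing it costs the square root of the modulus of the annulus.

\section{Higgs Bundles and Spectral Curves}

This section collects the standard facts that we use. They are found in \cite{H1,H2,Si,Ni,BNR}.

\begin{notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $X,n,e$. The letter $\beta$, with or without a subscript, is reserved for second fundamental forms. Matrices carry the Hilbert--Schmidt norm.
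\end{notation}

\subsection{Hitchin's Metric}

Fix a Hermitian bundle $E$ of rank $n$ and degree $e$. Let $\varpi$ be the constant multiple of the area form with total mass $2\pi e/n$. Points of $\M$ are gauge equivalence classes of pairs $(A,\Phi)$, with $A$ a unitary connection, satisfying
$$\bar\partial_A\Phi=0,\qquad iF_A+i[\Phi,\Phi^*]=\varpi\cdot\mathrm{Id}.$$
Variations have squared norm $\int_X|\dot A^{0,1}|^2+|\dot\Phi|^2$, and $\M$ has the quotient metric. Thus projecting a path of solutions does not increase its length, and every path in $\M$ has a lift of the same length.

The manifold $\M$ is connected, complete and hyperk\"ahler, of real dimension $4N$. In particular it is Ricci-flat. Let $\omega$ be the K\"ahler form and $\Omega$ the holomorphic symplectic form for the complex structure of Higgs bundles. The volume form is a constant multiple of $\Omega^N\wedge\bar\Omega^N$. For a constant $c>0$, every tangent vector satisfies
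\begin{equation}\label{EqDual}
|\xi|=c\sup_{|w|=1}|\Omega(\xi,w)| .
\end{equation}

The map $h$ is holomorphic, proper and surjective. The holomorphic $\cc^*$-action $m_t(E,\Phi)=(E,t\Phi)$ satisfies $m_t^*\Omega=t\Omega$. It covers the action $t\cdot a=(t^ka_k)_k$, which multiplies $\delta$ by $|t|$. The set $\{\|a\|\le1\}$ is compact, so homogeneity gives
\begin{equation}\label{EqSup}
\sup_X|\lambda_i|\lesssim\|a\|,\qquad\sup_X|a_k|\lesssim\|a\|^k .
\end{equation}

\subsection{Regular Fibers}

Over $\B^\circ$ the map $h$ is a submersion with Lagrangian fibers. Points of $F_a=h^{-1}(a)$ are the direct images $\pi_*\LL$ of line bundles of a fixed degree under $\pi:\Sigma_a\to X$. So $F_a$ is a torsor over the Jacobian of $\Sigma_a$, with tangent space $H^1(\Sigma_a,\OO)$. For $\xi$ tangent to $F_a$ and any $w\in T_x\M$,
\begin{equation}\label{EqSerre}
\Omega(\xi,w)=c\,\langle\xi,\dot\lambda_w\rangle .
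\end{equation}
Here $\dot\lambda_w$ is the $1$-form associated to $dh(w)$, the pairing is Serre duality, and $c$ is a nonzero constant.

Let $\theta_a$ be the flat K\"ahler form on $F_a$ whose dual norm on $H^0(\Sigma_a,K_{\Sigma_a})$ is the $L^2$ norm. It is a fixed multiple of the principal polarization. Let $\omega_a$ be the average of $\omega|_{F_a}$ under translations. This is the flat K\"ahler form in the class of $\omega|_{F_a}$.

\begin{lemma}\label{LemmaClasses}
We have $\theta_a\lesssim\omega_a\lesssim\theta_a$, uniformly for $a\in\B^\circ$.
\end{lemma}

\noindent Proof: Both cohomology classes are locally constant in $a$, and $\B^\circ$ is connected. So the polynomial $s\mapsto\int_{F_a}(\omega_a-s\theta_a)^N$ does not depend on $a$. Its roots are the eigenvalues of $\omega_a$ relative to $\theta_a$. $\Box$

\subsection{Invariant Subbundles}

Let $S$ be a $\Phi$-invariant holomorphic subbundle of a solution, with orthogonal projection $P$. Locally write $\Phi=f\,dz$, and put $b_S=Pf(1-P)$. Let $\beta_S\,dz$ be the second fundamental form of $S$, and set
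$$\kappa_S=2\big(|b_S|^2+|\beta_S|^2\big)\,dx\,dy\ \ge0 .$$
Hitchin's equation and the Gauss equation give the Chern--Weil formulas
\begin{equation}\label{EqCW}
i\tr F_S=(\operatorname{rk}S)\,\varpi-\kappa_S,\qquad i\tr F_{E/S}=(n-\operatorname{rk}S)\,\varpi+\kappa_S .
\end{equation}
These are pointwise identities. They remain valid for invariant subbundles of the pullback of a solution to a branched cover of $X$.

\section{Polynomials with Colliding Roots}

\subsection{Pencils}

\begin{lemma}\label{LemmaPencil}
Let $p,q\in\cc[\lambda]$ be monic of degree $n$, with $p$ having simple roots. Let $\epsilon$ be the $\G$-distance between the roots of $p$ and those of $q$. Let $\lambda_i(t)$ be the roots of $p+t(q-p)$. Then for $0<r\le1$,
$$\int_{|t|<r}\sum_i|\lambda_i'(t)|^2\,dA(t)\le4\pi n^3r^{2/n}\epsilon^2 .$$
\end{lemma}

\noindent Proof: Assume $\epsilon>0$. Common roots of $p$ and $q$ give constant branches, which contribute nothing. Any other $\lambda\in\cc$ is a root for at most one value of $t$, namely $t=-p(\lambda)/(q-p)(\lambda)$. By change of variables, the integral is the area of
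$$U=\{\lambda:|p(\lambda)|<r|q(\lambda)-p(\lambda)|\}.$$
Define $s>0$ by $(1+1/s)^n=1+1/r$. Suppose $\lambda$ is at distance at least $s\epsilon$ from every root of $p$. Pairing the roots of $p$ and $q$ optimally gives
$$|q(\lambda)/p(\lambda)-1|\le(1+1/s)^n-1=1/r ,$$
so $\lambda\notin U$. Thus $U$ is covered by $n$ disks of radius $s\epsilon$. Finally,
$$1/s=r^{-1/n}\big((1+r)^{1/n}-r^{1/n}\big)\ge r^{-1/n}(2^{1/n}-1)\ge r^{-1/n}/(2n).\ \Box$$

\medskip
\noindent Proof of Theorem \ref{TheoremBase}: Along a smooth path in $\B^\circ$, the zeros of the discriminant trace finitely many smooth arcs in $X$. At any other point of $X$ the roots move smoothly, and the $\G$-distance between the endpoints is at most $\int(\sum|\dot\lambda_i|^2)^{1/2}dt$. Minkowski's inequality gives $\delta\le\dsk$.

For the other inequality put $a_t=a+t(b-a)$, $t\in\cc$. This lies in $\B^\circ$ for all but finitely many $t$. Let $m(t)$ be the special K\"ahler norm of $b-a$ at $a_t$. Integrating Lemma \ref{LemmaPencil} over $X$ gives
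$$\int_{|t|<r}m^2\,dA\le4\pi n^3r^{2/n}\delta(a,b)^2\qquad(0<r\le1).$$
Apply Cauchy--Schwarz on each annulus $2^{-k-1}<|t|<2^{-k}$. With absolute constants $C$, we obtain
$$\int_{|t|<1}\frac{m(t)}{|t|}\,dA\le Cn^{3/2}\sum_{k\ge0}2^{-k/n}\delta(a,b)\le Cn^{5/2}\delta(a,b).$$
Exchanging $a$ and $b$ gives the same bound around $t=1$.

For $|\varphi|\le\pi/4$, join $0$ to $1$ by two straight segments through $\frac12(1+i\tan\varphi)$. For all but finitely many $\varphi$ this gives a path in $\B^\circ$. In polar coordinates about $0$ and $1$, the integral over $\varphi$ of its length is at most the sum of the two integrals just estimated. $\Box$

\subsection{Real Parts of Roots}

For an unordered $n$-tuple $\lambda$, let $s_\varphi(\lambda)\in\rr^n$ list the numbers $\mathrm{Re}(e^{i\varphi}\lambda_i)$ in increasing order. The next lemma is a form of Almgren's embedding \cite{DS}.

\begin{lemma}\label{LemmaSlice}
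$\displaystyle\frac1{2\pi}\int_0^{2\pi}|s_\varphi(\lambda)-s_\varphi(\mu)|^2d\varphi\ge\frac{\G(\lambda,\mu)^2}{8n^4}$.
\end{lemma}

\noindent Proof: Put $\eta=1/(2n^2)$. For $w\in\cc$, the proportion of $\varphi$ with $|\mathrm{Re}(e^{i\varphi}w)|<\eta|w|$ is at most $\frac2\pi\arcsin\eta\le\eta$. So for at least half of all $\varphi$, each of the $n^2$ differences $w=\lambda_i-\mu_j$ satisfies $|\mathrm{Re}(e^{i\varphi}w)|\ge\eta|w|$. For such $\varphi$, the matching given by sorting shows that $|s_\varphi(\lambda)-s_\varphi(\mu)|\ge\eta\,\G(\lambda,\mu)$. $\Box$

\section{Bounding Distances from Below}

\subsection{The Failure of Normality}

For a solution $(A,\Phi)$ put $\nu=|\Phi|^2-\sum|\lambda_i|^2$. In any unitary frame in which $\Phi$ is triangular, $\nu$ is the squared norm of the off-diagonal part. For $SL_2(\rr)$, the next bound corresponds to Wolf's comparison of the energy of a harmonic map with the norm of its Hopf differential \cite{Wolf}.

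\begin{proposition}\label{PropNormal}
For every point of $\M$, we have $\int_X\nu\le C_1^2:=\frac\pi3(n^3-n)(g-1)$.
\end{proposition}

\noindent Proof: The integral is continuous on $\M$, so we may assume that the point lies over $\B^\circ$. Pass to a compact branched cover $\tilde X\to X$, of degree $m$, on which the roots are single-valued. Write $\tilde E$ and $\tilde K$ for the pullbacks of $E$ and $K$. For $1\le k<n$ consider
$$Q_k=\prod_{i\le k}(\Phi-\lambda_i):\tilde E\to\tilde E\otimes\tilde K^k .$$
Its kernel $E_k$ is an invariant subbundle of rank $k$. Its image generates $S\otimes\tilde K^k$ for an invariant subbundle $S$ of rank $n-k$. By (\ref{EqCW}), $\deg S\le(n-k)me/n$. The map $\tilde E/E_k\to S\otimes\tilde K^k$ is generically an isomorphism, so
$$\deg(\tilde E/E_k)\le(n-k)\big(me/n+km(2g-2)\big).$$
Using (\ref{EqCW}) again,
$$2\int_{\tilde X}|b_{E_k}|^2\le\int_{\tilde X}\kappa_{E_k}\le2\pi k(n-k)m(2g-2).$$
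In a unitary frame adapted to $E_1\subset\dots\subset E_{n-1}$, the Higgs field is upper triangular. Each entry above the diagonal belongs to some block $b_{E_k}$. Hence $\nu\le\sum_k|b_{E_k}|^2$. Sum over $k$ and divide by $m$. $\Box$

\subsection{A Lipschitz Map to Hilbert Space}

\begin{proposition}\label{PropLower}
For all $x,y\in\M$, we have $\delta(h(x),h(y))\le3n^2\big(d(x,y)+2C_1\big)$.
\end{proposition}

\noindent Proof: Give the unit tangent bundle $T^1X$ the product of area and normalized angle measure. For $v\in T^1X$, let $\Psi(A,\Phi)(v)\in\rr^n$ list the eigenvalues of $\frac12(\Phi(v)+\Phi(v)^*)$ in increasing order. By the Hoffman--Wielandt inequality, the ordered eigenvalues of a Hermitian matrix are a $1$-Lipschitz function of the matrix. Since $\Psi$ is gauge invariant, it defines a $1$-Lipschitz map $\M\to L^2(T^1X;\rr^n)$.

For $a\in\B$, let $\Psi_0(a)(v)$ list the numbers $\mathrm{Re}\,\lambda_i(v)$ in increasing order. Put $\Phi(v)$ in triangular form and compare it with its diagonal part. Hoffman--Wielandt and Proposition \ref{PropNormal} give $\|\Psi(x)-\Psi_0(h(x))\|\le C_1$. Therefore
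$$\|\Psi_0(h(x))-\Psi_0(h(y))\|\le d(x,y)+2C_1 .$$
Now integrate Lemma \ref{LemmaSlice} over $X$. $\Box$

\medskip
We record two consequences. Let $\M_1=\{x:\|h(x)\|\le1\}$, which is compact, and fix $x_0\in\M_1$.

\begin{lemma}\label{LemmaGrowth}
Let $x\in\M$ and $R=\|h(x)\|$. Then, for any fixed norm on $\B$,
$$|dh_x|\lesssim(1+R)^n,\qquad\vol B(x,1)\gtrsim(1+R)^{-4N}.$$
\end{lemma}

\noindent Proof: By Proposition \ref{PropLower}, $\|h\|\lesssim1+R$ on $B(x,1)$. By (\ref{EqSup}), the linear coordinates of $h$ are $O((1+R)^n)$ there. They are holomorphic, hence harmonic. On a complete manifold with nonnegative Ricci curvature, the Cheng--Yau estimate \cite{CY} states that harmonic functions satisfy $|\nabla u(x)|\lesssim\sup_{B(x,1)}|u|$. This proves the first claim.

The path of solutions $\varphi\mapsto(A,e^{i\varphi}\Phi)$ has speed $\|\Phi\|_{L^2}$. As the $\cc^*$-action is holomorphic, its radial generator also has norm at most $\|\Phi\|_{L^2}$. By Proposition \ref{PropNormal}, the path $s\mapsto m_{e^{-s}}(x)$ therefore has speed at most $e^{-s}R+C_1$. It lies in $\M_1$ at time $\log(1+R)$. So $\rho:=d(x,x_0)+1\lesssim1+R$. The Bishop--Gromov inequality gives
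$$\vol B(x,1)\ge\rho^{-4N}\vol B(x,\rho)\ge\rho^{-4N}\vol B(x_0,1).\ \Box$$

\section{Building a Short Path}

\subsection{Moving Between Fibers}

\begin{proposition}\label{PropHorizontal}
For $a,b\in\B^\circ$ there are $x\in F_a$ and $y\in F_b$ with $d(x,y)\lesssim\delta(a,b)$.
\end{proposition}

\noindent Proof: Call a vector \emph{horizontal} if it is orthogonal to the fiber. Let $v\in T_a\B$, and let $\tilde v$ be its horizontal lift along $F_a$. By (\ref{EqSerre}), the restriction $\eta$ of $\Omega(\tilde v,\cdot)$ to $F_a$ is the holomorphic $1$-form corresponding to a constant multiple of $\dot\lambda$.

The horizontal space is the image of the vertical space under a second complex structure of the hyperk\"ahler triple. It is therefore also Lagrangian for $\Omega$. So only the vertical part of $w$ contributes in (\ref{EqDual}), and $|\tilde v|$ is a constant multiple of the norm $|\eta|_\omega$ in the induced metric on $F_a$.

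The integral $\int_{F_a}|\eta|_\omega^2\,\omega^N$ is a constant multiple of $\int_{F_a}i\eta\wedge\bar\eta\wedge\omega^{N-1}$. Since $\eta$ is closed, it is unchanged when we replace $\omega$ by $\omega_a$. Let $\mu_a$ be the probability measure on $F_a$ proportional to $\omega^N$. Lemma \ref{LemmaClasses} gives
\begin{equation}\label{EqAverage}
\int_{F_a}|\tilde v|^2d\mu_a\lesssim|\eta|^2_{\omega_a}\lesssim\|v\|_{\mathrm{sK}}^2 .
\end{equation}

By Theorem \ref{TheoremBase}, some path in $\B^\circ$ from $a$ to $b$ has length $\lesssim\delta(a,b)$. The horizontal spaces are the $\omega$-orthogonal complements of the fibers, and $\omega$ is closed. Hence horizontal transport along the path preserves the restrictions of $\omega$ to the fibers, and so it preserves the measures $\mu$. By (\ref{EqAverage}) and Cauchy--Schwarz, the $\mu_a$-average length of the horizontal lifts is $\lesssim\delta(a,b)$. Some lift is no longer than the average. $\Box$

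\subsection{Moving Within a Fiber}

We measure how close $a\in\B^\circ$ is to degenerating by
$$I(a)=\int_X|\Delta_a|^{-3/2}<\infty,$$
where the norm and the area are hyperbolic. Bounding the energy of a distance function by a K\"ahler class is an idea familiar from \cite{DPS,Li}.

\begin{proposition}\label{PropFiber}
For $a\in\B^\circ$, we have $\diam F_a\lesssim\sqrt{\log(2+\|a\|+I(a))}$.
\end{proposition}

\noindent Proof: Fix $P_0\in\Sigma_a$. For $x\in F_a$ consider the Abel--Jacobi map
$$u:\Sigma_a\to F_a,\qquad u(P)=x\otimes\OO(P-P_0).$$
By Jacobi inversion, every degree zero line bundle has the form $\OO(P_1+\dots+P_N-NP_0)$. So any two points of $F_a$ are joined by a chain of $N$ steps of the form $x\mapsto u(P)$. It suffices to bound $\rho(P)=d(x,u(P))$, uniformly in $x$ and $P$.

\medskip
\noindent STEP 1: THE ENERGY. The map $u$ is holomorphic and $|d\rho|\le|du|$. By Lemma \ref{LemmaClasses},
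$$\int_{\Sigma_a}|d\rho|^2\lesssim\int_{\Sigma_a}u^*\omega=\int_{\Sigma_a}u^*\omega_a\lesssim\int_{\Sigma_a}u^*\theta_a\lesssim1 .$$

\noindent STEP 2: THE GRADIENT. Let $P$ lie over a point $z\in X$ with $\Delta_a(z)\ne0$, and measure derivatives in the metric of $X$. Under Serre duality, the derivative of the Abel--Jacobi map at $P$ is evaluation of $1$-forms at $P$, up to a constant. By (\ref{EqDual}) and (\ref{EqSerre}),
$$|du|(P)\lesssim\sup_{|w|=1}|\dot\lambda_w(P)|=\sup_{|w|=1}\frac{|\dot p_w(\lambda)|}{|p_a'(\lambda)|},$$
where $w$ ranges over $T_{u(P)}\M$ and $\lambda$ is the root given by $P$. The numerator is bounded by a power of $2+\|a\|$, by Lemma \ref{LemmaGrowth} and (\ref{EqSup}). The quotient $|\Delta_a(z)|^{1/2}/|p_a'(\lambda)|$ is a product of differences of the other roots, so it satisfies such a bound too. Thus, for some $k=k(n)$,
$$|d\rho|(P)\lesssim(2+\|a\|)^k\,|\Delta_a(z)|^{-1/2}.$$

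\noindent STEP 3: THE OSCILLATION. Let $\rho_1(z)\le\dots\le\rho_n(z)$ be the values of $\rho$ on $\pi^{-1}(z)$, counted with multiplicity. These functions are continuous on $X$ and locally Lipschitz away from finitely many points. By Steps 1 and 2 they belong to $W^{1,3}(X)$, with
$$\|\nabla\rho_j\|_{L^2}\lesssim1,\qquad\|\nabla\rho_j\|_{L^3}\lesssim(2+\|a\|)^kI(a)^{1/3}.$$
Lemma \ref{LemmaLog} gives $\osc\rho_j\lesssim\sqrt{\log(2+\|a\|+I(a))}$. Since $\Sigma_a$ is connected, $\rho(\Sigma_a)$ is an interval. It contains $0$ and is the union of the $n$ intervals $\rho_j(X)$. Hence $\sup\rho\le\sum_j\osc\rho_j$. $\Box$

\subsection{Reaching a Good Fiber}

\begin{proposition}\label{PropGood}
There is a constant $k=k(X,n,e)$ such that for every $x\in\M$, some $x'\in B(x,1)$ satisfies $h(x')\in\B^\circ$ and $I(h(x'))\lesssim(2+\|h(x)\|)^k$.
\end{proposition}

\noindent Proof: Let $D$ be a nonzero polynomial on $\B$ that vanishes outside $\B^\circ$. Then $D\circ h$ is a nonzero holomorphic function on the connected manifold $\M$. Some negative power of its modulus is therefore integrable on the compact set $\M_1$. So for some $\alpha>0$,
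\begin{equation}\label{EqSmall}
\vol\{y\in\M_1:|D(h(y))|\le\epsilon\}\lesssim\epsilon^\alpha\qquad(\epsilon>0).
\end{equation}

By Proposition \ref{PropLower}, we have $B(x,1)\subset m_T(\M_1)$ for some $T\ge2$ with $T\lesssim2+\|h(x)\|$. Since $m_T^*\Omega=T\Omega$, the map $m_T$ multiplies volumes by $T^{2N}$. By Lemma \ref{LemmaGrowth}, the subset $m_T^{-1}B(x,1)$ of $\M_1$ has volume $\gtrsim T^{-6N}$. By (\ref{EqSmall}), it contains a point $y$ with $|D(h(y))|\gtrsim T^{-6N/\alpha}$. In particular $h(y)\in\B^\circ$, and Lemma \ref{LemmaLoj} gives $I(h(y))\lesssim T^k$ for a suitable $k$.

Put $x'=m_T(y)$. Scaling multiplies the discriminant by $T^{n(n-1)}$, so $I(h(x'))\le I(h(y))$. $\Box$

\medskip
\noindent Proof of Theorem \ref{TheoremMain}: The lower bound is Proposition \ref{PropLower}.

For the upper bound, choose $x'$ and $y'$ near $x$ and $y$ by Proposition \ref{PropGood}. Put $a'=h(x')$ and $b'=h(y')$. By Proposition \ref{PropLower}, $\delta(a,a')$ and $\delta(b,b')$ are $O(1)$. Propositions \ref{PropHorizontal} and \ref{PropFiber} now give
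\begin{align*}
d(x,y)&\le2+\diam F_{a'}+d(F_{a'},F_{b'})+\diam F_{b'}\\
&\lesssim\delta(a,b)+\sqrt{\log(2+\|a\|)}+\sqrt{\log(2+\|b\|)} .
\end{align*}
Since $\|b\|\le\|a\|+\delta(a,b)$, the last term is bounded by a constant times the sum of the other two. $\Box$

\section{Fibers of Large Diameter}

It remains to prove the lower bound in Theorem \ref{TheoremSharp}. We need one fact about eigenlines. It is an integral form of the asymptotic decoupling studied in \cite{Mo1}.

\begin{lemma}\label{LemmaProjection}
Consider a solution on a coordinate domain, with $\Phi=f\,dz$. Suppose $\lambda_1$ is a single-valued simple eigenvalue of $f$, at distance $\gamma(z)>0$ from the others. Let $L$ be its eigenline and $\Pi$ its spectral projection. Then
$$\kappa_L\le i\partial\bar\partial\log|\Pi|^2,\qquad0\le\log|\Pi|^2\lesssim\nu/\gamma^2,$$
where $\nu$ is identified with its density in the coordinate $z$.
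\end{lemma}

\noindent Proof: Both $L$ and $L'=\ker\Pi$ are invariant holomorphic subbundles. The holomorphic isomorphism $L\to E/L'$ divides norms by $|\Pi|$. So (\ref{EqCW}) gives
$$i\partial\bar\partial\log|\Pi|^2=iF_{E/L'}-iF_L=\kappa_{L'}+\kappa_L .$$

Take a unitary triangularizing frame whose first vector spans $L$. In it,
$$f=\begin{pmatrix}\lambda_1&b\\0&f'\end{pmatrix},\qquad\Pi=\begin{pmatrix}1&w\\0&0\end{pmatrix},\qquad w=b(\lambda_1-f')^{-1}.$$
Expand the inverse as a finite series in the strictly triangular part of $f'$. This gives $|w|\le y+\dots+y^{n-1}$, with $y=\sqrt\nu/\gamma$. Hence $\log(1+|w|^2)\lesssim y^2$. $\Box$

\medskip
\noindent Proof of Theorem \ref{TheoremSharp}: Choose a holomorphic $1$-form $\phi$ with simple zeros. It has at least two. Choose distinct constants $c_1,\dots,c_n$ with sum zero. For large $t$, take $a\in\B^\circ$ very close to the point of $\B$ with roots $tc_i\phi$. Then $\|a\|$ is comparable to $t$.

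Fix coordinates centered at the zeros of $\phi$. We take $a$ so close that, outside the disks of radius $\frac12t^{-1/4}$ about the zeros, its roots $\lambda_i$ are single-valued and satisfy
$$|\lambda_i-tc_i\phi|\le\tfrac14\min_{j\ne k}|c_j-c_k|\,t|\phi| .$$
At one of the zeros consider the annulus
$$\mathcal A=\{t^{-1/4}\le|z|\le t^{-1/8}\}.$$
It is foliated by the circles $\Gamma_s=\{|z|=e^s\}$. The parameter $s$ ranges over an interval of length $\ell=\frac18\log t$, with left endpoint $s_0$.

For $x\in F_a$, let $\sigma_s(x)$ be the spectrum of the holonomy of $A$ around $\Gamma_s$. Let $\zeta_s(x)\in S^1$ be the holonomy of the induced connection on the eigenline $L$ of $\lambda_1$. Below, $o(1)$ refers to $t\to\infty$ and is uniform in $x$.

\medskip
\noindent STEP 1: THE EIGENLINE IS ALMOST PARALLEL AND ALMOST FLAT. Take a cutoff $\chi\ge0$ equal to $1$ on $\mathcal A$ and supported in $\{\frac12t^{-1/4}<|z|<2t^{-1/8}\}$, with $|\chi_{z\bar z}|\lesssim|z|^{-2}$. On its support $\gamma\gtrsim t|z|$. Lemma \ref{LemmaProjection} and Proposition \ref{PropNormal} give
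$$\int_{\mathcal A}\kappa_L\le\int\log|\Pi|^2\;i\partial\bar\partial\chi\lesssim\int_{\operatorname{supp}\chi}\frac{\nu}{t^2|z|^4}\lesssim\frac1t .$$
The area of $\mathcal A$ tends to zero, so the total absolute curvature of $L$ on $\mathcal A$ is $o(1)$, by (\ref{EqCW}). Hence
\begin{equation}\label{EqFlat}
\sup_s|\zeta_s(x)-\zeta_{s_0}(x)|=o(1).
\end{equation}

The holonomies of two unitary connections differ by at most the integral of their difference. The spectra of two unitary matrices are at Hausdorff distance at most the norm of their difference. For any $1$-form $\alpha$, Cauchy--Schwarz in the coordinate $\log z$ gives
\begin{equation}\label{EqCircles}
\frac1\ell\int\Big(\int_{\Gamma_s}|\alpha|\Big)ds\lesssim\ell^{-1/2}\|\alpha\|_{L^2(\mathcal A)} .
\end{equation}
Now $A$ differs from the direct sum connection on $L\oplus L^\perp$ by the second fundamental form. Applying (\ref{EqCircles}) to that form, we get
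\begin{equation}\label{EqEigen}
\frac1\ell\int\dist\big(\zeta_s(x),\sigma_s(x)\big)\,ds=o(1).
\end{equation}
Applying (\ref{EqCircles}) instead to $\dot A$, along lifts of paths in $\M$, we get
\begin{equation}\label{EqHol}
\frac1\ell\int\dist_{\mathrm{Haus}}\big(\sigma_s(x),\sigma_s(y)\big)\,ds\lesssim\ell^{-1/2}d(x,y).
\end{equation}

\noindent STEP 2: THE MAP $\zeta_{s_0}:F_a\to S^1$ IS ONTO. Consider the disks of radius $t^{-1/4}$ about the zeros of $\phi$. Over their complement, $\Sigma_a$ consists of $n$ disjoint connected sheets.

Over each disk, $\Sigma_a$ is connected. Otherwise $p_a$ would factor there into two monic polynomials with no common root, and their resultant would have no zero in the disk. But on the boundary the resultant is a nonempty product of differences $\lambda_i-\lambda_j$, each of winding number one.

Let $\Gamma$ be the lift of $\Gamma_{s_0}$ to the first sheet. Its two sides are joined in $\Sigma_a\setminus\Gamma$ by a path that crosses to the second sheet over another zero of $\phi$. So $\Gamma$ is non-separating. Hence there is a real closed $1$-form $\eta$ on $\Sigma_a$ with integer periods and $\int_\Gamma\eta=1$. We may take $\eta$ to vanish near the preimages of the branch values.

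Fix a line bundle $\LL$ representing a point of $F_a$. For $\tau\in[0,1]$, let $\LL_\tau$ be the same smooth bundle with operator $\bar\partial+2\pi i\tau\eta^{0,1}$. Multiplication by $\exp(2\pi i\int\eta)$ identifies $\LL_1$ with $\LL_0$, so we obtain a loop in $F_a$. Over $\Gamma_{s_0}$, the eigenline $L$ is $\LL_\tau|_\Gamma$. The solutions of Hitchin's equations induce a continuous family of connections on this fixed smooth line bundle. The connections at $\tau=0$ and $\tau=1$ differ by $2\pi i\eta$. Thus $\zeta_{s_0}$ has nonzero winding number along the loop.

\medskip
\noindent STEP 3: CONCLUSION. Choose $y_0,\dots,y_n\in F_a$ such that the numbers $\zeta_{s_0}(y_j)$ are the $(n+1)$-st roots of unity. For each $s$, the set $\sigma_s(y_0)$ has at most $n$ points. One of these roots of unity is therefore at distance at least $\sin\frac\pi{n+1}$ from it. So
$$\sin\frac\pi{n+1}\le\sum_{j=0}^n\dist\big(\zeta_{s_0}(y_j),\sigma_s(y_0)\big).$$
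Average over $s$ and use (\ref{EqFlat}), (\ref{EqEigen}) and (\ref{EqHol}). The right side becomes at most $o(1)+C\ell^{-1/2}\diam F_a$. Hence $\diam F_a\gtrsim\sqrt{\log t}$ for all large $t$. The upper bound in the theorem is the case $a=b$ of Theorem \ref{TheoremMain}. $\Box$

\appendix

\section{Two Estimates on the Base Curve}

The first estimate is a standard inequality of Brezis--Gallouet type.

\begin{lemma}\label{LemmaLog}
For $u\in W^{1,3}(X)$,
$$\osc u\lesssim1+\|\nabla u\|_{L^2}\sqrt{\log(2+\|\nabla u\|_{L^3})} .$$
\end{lemma}

\noindent Proof: Let $\bar u$ be the mean of $u$. The gradient of the Green function of $X$ is $O(1/\dist)$, so
$$|u(z)-\bar u|\lesssim\int_X\frac{|\nabla u(w)|}{\dist(z,w)}\,dA(w).$$
Split the integral at distance $\epsilon\le\frac12$ from $z$. By H\"older's inequality, the outer part is $\lesssim\|\nabla u\|_{L^2}\sqrt{\log(1/\epsilon)}$ and the inner part is $\lesssim\epsilon^{1/3}\|\nabla u\|_{L^3}$. Take $\epsilon=(2+\|\nabla u\|_{L^3})^{-3}$. $\Box$

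\begin{lemma}\label{LemmaLoj}
Let $D$ be a fixed nonzero polynomial on $\B$ vanishing outside $\B^\circ$. There are $C,k>0$ such that $I(a)\le C|D(a)|^{-k}$ whenever $\|a\|\le1$ and $D(a)\ne0$.
\end{lemma}

\noindent Proof: The \L ojasiewicz inequality \cite{BM} states that if $F,G$ are real analytic and $G$ vanishes wherever $F$ does, then $|F|\ge c|G|^m$ on each compact set, for some $c,m>0$. Apply it on $\B\times X$ to $F=|\Delta_a|^2+|\nabla\Delta_a|^2$ and $G=|D(a)|^2$. For $\|a\|\le1$ we get
$$j:=\min_X\big(|\Delta_a|+|\nabla\Delta_a|\big)\gtrsim|D(a)|^m .$$

In a fixed finite atlas, $\Delta_a$ is a holomorphic function whose first two derivatives are uniformly bounded. Suppose $|\Delta_a(z)|\le c_0j^2$, with $c_0$ small. Then $|\Delta_a'(z)|\gtrsim j$, and Rouch\'e's theorem gives a zero within distance $2|\Delta_a(z)/\Delta_a'(z)|$ of $z$. So at every point
$$|\Delta_a(z)|\gtrsim j\min\{j,\dist(z,Z)\},$$
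where $Z$ is the set of the $n(n-1)(2g-2)$ zeros of $\Delta_a$. Since $\dist(\cdot,Z)^{-3/2}$ has uniformly bounded integral, $I(a)\lesssim j^{-3}$. $\Box$

\begin{thebibliography}{MSWW}

\bibitem[ACL]{ACL} P. Antonini, F. Cavalletti and A. Lerario, \emph{Optimal transport between algebraic hypersurfaces}, Geom. Funct. Anal. 35 (2025).

\bibitem[BH]{BH} D. Baraglia and Z. Huang, \emph{Special K\"ahler geometry of the Hitchin system and topological recursion}, Adv. Theor. Math. Phys. 23 (2019).

\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989).

\bibitem[BM]{BM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988).

\bibitem[CY]{CY} S.-Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).

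\bibitem[DS]{DS} C. De Lellis and E. Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. 211 (2011).

\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{K\"ahler manifolds with numerically effective Ricci class}, Compositio Math. 89 (1993).

\bibitem[DN]{DN} D. Dumas and A. Neitzke, \emph{Asymptotics of Hitchin's metric on the Hitchin section}, Comm. Math. Phys. 367 (2019).

\bibitem[Fr20]{Fr} L. Fredrickson, \emph{Exponential decay for the asymptotic geometry of the Hitchin metric}, Comm. Math. Phys. 375 (2020).

\bibitem[Fr99]{Freed} D. Freed, \emph{Special K\"ahler manifolds}, Comm. Math. Phys. 203 (1999).

\bibitem[GMN]{GMN} D. Gaiotto, G. Moore and A. Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. 234 (2013).

\bibitem[GW]{GW} M. Gross and P. M. H. Wilson, \emph{Large complex structure limits of K3 surfaces}, J. Differential Geom. 55 (2000).

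\bibitem[HHL]{HHL} S. He, J. Horn and N. Li, \emph{The asymptotics of the $SL_2(\cc)$-Hitchin metric on the singular locus: subintegrable systems}, preprint (2025).

\bibitem[H1]{H1} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).

\bibitem[H2]{H2} N. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987).

\bibitem[HWX]{HWX} Z. Huang, S. Wang and B. Xu, \emph{Local models for special K\"ahler metric singularities along the discriminant locus of the $SL_2(\cc)$ Hitchin base}, arXiv:2601.03761.

\bibitem[Li]{Li} Y. Li, \emph{On collapsing Calabi--Yau fibrations}, J. Differential Geom. 117 (2021).

\bibitem[MSWW]{MSWW} R. Mazzeo, J. Swoboda, H. Wei\ss\ and F. Witt, \emph{Asymptotic geometry of the Hitchin metric}, Comm. Math. Phys. 367 (2019).

\bibitem[Mo1]{Mo1} T. Mochizuki, \emph{Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces}, J. Topol. 9 (2016).

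\bibitem[Mo2]{Mo2} T. Mochizuki, \emph{Asymptotic behaviour of the Hitchin metric on the moduli space of Higgs bundles}, preprint (2023).

\bibitem[Ni]{Ni} N. Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. 62 (1991).

\bibitem[Si]{Si} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988).

\bibitem[WX]{WX} S. Wang and B. Xu, \emph{Uniform singular models for the special K\"ahler metric near a quadratic differential with a quadruple zero}, arXiv:2612.18855.

\bibitem[Wo]{Wolf} M. Wolf, \emph{The Teichm\"uller theory of harmonic maps}, J. Differential Geom. 29 (1989).

\end{thebibliography}

\end{document}
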